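# Discreteness of the nonlocal plasmonic spectrum via a Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Lee, Ruiz and Yu: in the quasi-static hydrodynamic Drude model, the plasmonic spectrum of a bounded Lipschitz domain is discrete, has $H^1$ modes, and can accumulate only at $1$. This spectrum is defined by a boundary integral operator that depends nonlinearly on the spectral parameter. One application of Green's formula identifies the operator with the normal derivative of a single interior field. At a resonance, that field is a Neumann eigenfunction of the Laplacian for an equivalent inner product on $L^2$, so the result follows from Rellich's compactness theorem. Neither the analytic Fredholm theorem nor the symmetrisation of the Neumann–Poincaré operator is needed. The same reduction gives two-sided eigenvalue bounds and a convergent modal expansion.

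**Key words.** nonlocal plasmonics, hydrodynamic Drude model, Neumann eigenvalues, Newtonian potential, layer potentials

**MSC codes.** 35P05, 35P15, 31B10, 78A25

## 1. Introduction

The conduction electrons of a metallic nanoparticle oscillate collectively when it is illuminated at certain frequencies. For a small particle with a local permittivity, these plasmonic resonances are determined by the spectrum of the Neumann–Poincaré operator [2]. That spectrum is sensitive to the regularity of the boundary, and a corner already produces an interval of essential spectrum [8].

The hydrodynamic Drude model, which goes back to Bloch [3], adds the pressure of the electron gas to this description; see [9, 10] for reviews. Its resonances have been studied by matched asymptotics [11], and numerically in self-consistent variants of the model [4]. Well-posedness of the associated Maxwell systems has been proved by variational methods [1, 6].

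Lee, Ruiz and Yu [5] defined the spectrum of the quasi-static model through a family of boundary integral operators. Their main theorem states that, on every bounded Lipschitz domain, this spectrum is discrete, its modes belong to $H^1$, and its only possible accumulation point is $1$. Their proof, the only one we know of, eliminates two of three boundary densities, shows that the resulting family is analytic and Fredholm, and applies the analytic Fredholm theorem. The longest step is to exhibit a parameter at which the operator is invertible. It combines the spectral bounds and the symmetrisation of the Neumann–Poincaré operator with several energy identities and the Dirichlet principle.

We prove the same theorem, with the same definition of the spectrum, by a change of unknown. Let $\rho$ be the charge density, $\mathcal N[\rho]$ its Newtonian potential, $h$ the screening length and $\varepsilon$ the permittivity. We show that the boundary operator of [5] is, up to a constant, the normal derivative of $w=h^2\rho+\mathcal N[\rho]$. At a resonance,
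$$
-\Delta w=\frac1{1-\varepsilon}\,(h^2I+\mathcal N)^{-1}[w]\quad\text{in }D,\qquad \partial_\nu w=0\quad\text{on }\partial D .
$$
Since $\mathcal N\ge0$, this is the ordinary Neumann eigenvalue problem with an equivalent inner product on $L^2(D)$. Its eigenvalues are real and tend to infinity, so the resonant values of $\varepsilon$ are real and can accumulate only at $1$.

Several ingredients come from earlier work. The field $w$ is proportional to the velocity potential of Bloch's theory [3, 9]. It appears, with its Neumann condition, in Schnitzer, Giannini, Maier and Craster [11, equations (15)–(16) of the arXiv version], where it is used for a boundary-layer analysis. Orthogonality of hydrodynamic modes in an energy inner product is familiar in physics; see, for example, [4]. The idea of comparing the boundary operator with its static part is taken from [5], although we prove that step afresh. The concluding section of [5] also suggests, without carrying it out, that a bulk formulation might give a linear pencil and settle the completeness and infinitude of the modes. Our contribution is the factorisation in Proposition 3.1 and the proof that results from it. No result of [5] is used.

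Section 2 states the model. Section 3 recalls the classical potential theory that we need and factorises the boundary operator. In Section 4 we prove the main theorem, and then locate the eigenvalues more precisely. Section 5 gives the modal expansion, and Section 6 contains closing remarks. The proof of the main theorem is complete at the end of Section 4.3.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and $\langle\cdot,\cdot\rangle_{\partial D}$ for the pairing of $H^{-1/2}(\partial D)$ with $H^{1/2}(\partial D)$. Both pairings are linear in the first argument. The subscript "loc" means that the stated regularity holds on bounded subsets.

## 2. The quasi-static hydrodynamic model

Let $D\subset\mathbb R^3$ be a bounded open set with Lipschitz boundary and outward normal $\nu$, and put $D^e=\mathbb R^3\setminus\overline D$. Neither set is assumed to be connected. Fix $h>0$, and let $v^{\rm ext}\in H^1_{\rm loc}(\mathbb R^3)$ be an applied potential that is harmonic near $\overline D$.

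For $\varepsilon\in\mathbb C\setminus\{1\}$, the model [5, 11] asks for a charge density $\rho\in H^1(D)$ and potentials $u\in H^1(D)$, $v\in H^1_{\rm loc}(D^e)$ such that
$$
\left|\;
\begin{aligned}
&h^2\Delta\rho=\frac{\varepsilon}{\varepsilon-1}\rho,\qquad h\Delta u=-\rho &&\text{in }D,\\
&\Delta(v-v^{\rm ext})=0&&\text{in }D^e,\\
&u=v,\qquad \partial_\nu u=\partial_\nu v=-h\,\partial_\nu\rho&&\text{on }\partial D,\\
&v-v^{\rm ext}\to0&&\text{as }|x|\to\infty.
\end{aligned}\right.
\tag{2.1}
$$
A *mode* is a nonzero solution with $v^{\rm ext}=0$. We use parameters $z$, $k$ and $\mu$ related to $\varepsilon$ by
$$
z^2=\frac{\varepsilon}{1-\varepsilon},\qquad k=\frac zh,\qquad \mu=1+z^2=\frac1{1-\varepsilon}.
$$
The first equation of (2.1) then reads $(\Delta+k^2)\rho=0$.

## 3. Volume formulation of the nonlocal model

We first fix notation for the potentials, and then express the boundary operator of [5] in terms of the Newtonian potential.

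### 3.1. Layer and volume potentials

For $k\in\mathbb C$, let $\Gamma^k(x)=-e^{ik|x|}/(4\pi|x|)$ and
$$
\mathcal S^k[\psi](x)=\int_{\partial D}\Gamma^k(x-y)\psi(y)\,d\sigma(y).
$$
The operator $\mathcal S^k:H^{-1/2}(\partial D)\to H^1_{\rm loc}(\mathbb R^3)$ is bounded, and $(\Delta+k^2)\mathcal S^k[\psi]=0$ off $\partial D$. The exterior $(+)$ and interior $(-)$ normal derivatives are
$$
\partial_\nu\mathcal S^k[\psi]\big|_\pm=\left(\pm\tfrac12I+\mathcal K^{*,k}\right)[\psi],
\tag{3.1}
$$
where the adjoint double-layer operator $\mathcal K^{*,k}$ is bounded on $H^{-1/2}(\partial D)$ [7, Chapters 6–7]. We omit the superscript $k$ when $k=0$.

The boundary operator $\mathcal S:H^{-1/2}(\partial D)\to H^{1/2}(\partial D)$ is invertible [7, Chapter 8]. Thus $(-\frac12I+\mathcal K^*)\mathcal S^{-1}$ is the Dirichlet-to-Neumann map of the Laplacian in $D$. Its kernel consists of the traces of locally constant functions, and its range is their annihilator, by the solvability condition for the Neumann problem. Hence $-\frac12I+\mathcal K^*$ is Fredholm of index zero.

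For $\rho\in L^2(D)$, the Newtonian potential
$$
\mathcal N[\rho](x)=\int_D\frac{\rho(y)}{4\pi|x-y|}\,dy
$$
is the unique solution of $-\Delta U=\mathbf 1_D\rho$ in $\mathbb R^3$ that vanishes at infinity. The map $\mathcal N:L^2(D)\to H^2_{\rm loc}(\mathbb R^3)$ is bounded, so neither $\mathcal N[\rho]$ nor its normal derivative jumps across $\partial D$. Integration by parts gives
$$
\langle\mathcal N[\rho],\rho\rangle=\int_{\mathbb R^3}|\nabla\mathcal N[\rho]|^2\,dx\ge0 .
\tag{3.2}
$$
Therefore
$$
\mathcal M:=h^2I+\mathcal N
$$
is a bounded self-adjoint operator on $L^2(D)$ with $\mathcal M\ge h^2I$. It maps $H^1(D)$ into itself, and
$$
\Delta\mathcal M[\rho]+\mu\rho=h^2(\Delta+k^2)\rho\qquad\text{in }D.
\tag{3.3}
$$

### 3.2. Factorisation of the boundary operator

The operators introduced in [5, Section 3.2] act on $H^{-1/2}(\partial D)$. They are
$$
\Lambda_h(z)=\left(z^2I+\tfrac12I+\mathcal K^*\right)\left(-\tfrac12I+\mathcal K^{*,k}\right)-\left(-\tfrac14I+(\mathcal K^*)^2\right)\mathcal S^{-1}\mathcal S^k
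$$
and $\tilde\Lambda_h(z)=z^{-2}\Lambda_h(z)$, the latter extended to $z=0$ by continuity. In [5] the division by $z^2$ is written out by expanding $\Gamma^k$ in $k$. We use the following expression instead.

**Proposition 3.1.** *Let $z\in\mathbb C$, $\psi\in H^{-1/2}(\partial D)$ and $\rho=\mathcal S^k[\psi]|_D$. Then*
$$
\tilde\Lambda_h(z)[\psi]=h^{-2}\,\partial_\nu\mathcal M[\rho].
\tag{3.4}
$$
*Moreover, $\tilde\Lambda_h(z)$ is Fredholm of index zero.*

*Proof.* Let $\eta\in H^1_0(D)$ be $\rho$ minus the harmonic function with the same trace. Then $\Delta\eta=-k^2\rho$ and $\partial_\nu\eta=\partial_\nu\rho-(-\frac12I+\mathcal K^*)\mathcal S^{-1}\mathcal S^k[\psi]$. By (3.1), the definition of $\Lambda_h(z)$ reads
$$
\Lambda_h(z)[\psi]=z^2\partial_\nu\rho+\left(\tfrac12I+\mathcal K^*\right)[\partial_\nu\eta].
$$
For $x\in D^e$, Green's formula for $\eta$ and the harmonic function $\Gamma^0(x-\cdot)$ gives
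$$
\mathcal S[\partial_\nu\eta](x)=\int_D\Gamma^0(x-y)\Delta\eta(y)\,dy=k^2\mathcal N[\rho](x).
$$
Taking exterior normal derivatives, we obtain $(\frac12I+\mathcal K^*)[\partial_\nu\eta]=k^2\partial_\nu\mathcal N[\rho]$. Hence $\Lambda_h(z)[\psi]=k^2\partial_\nu\mathcal M[\rho]$, which is (3.4) for $z\ne0$.

Next, for every $z$, the right-hand side of (3.4) equals
$$
\left(-\tfrac12I+\mathcal K^*\right)[\psi]+\partial_\nu\mathcal R^k[\psi],\qquad \mathcal R^k:=\mathcal S^k-\mathcal S+h^{-2}\mathcal N\mathcal S^k .
$$
For bounded $x$ and $k$, the derivatives of order at most three of
$$
\Gamma^k(x)-\Gamma^0(x)=-\frac{ik}{4\pi}\int_0^1e^{ikt|x|}\,dt
$$
are $O(|k|\,|x|^{-2})$. This kernel therefore lies in $W^{3,1}_{\rm loc}(\mathbb R^3)$, and convolution with it gains three derivatives. Since $\psi\,d\sigma$ is a compactly supported element of $H^{-1}(\mathbb R^3)$, the operator $\mathcal S^k-\mathcal S$ is bounded from $H^{-1/2}(\partial D)$ to $H^2(D)$, with norm $O(|k|)$ as $k\to0$.

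It follows that $\mathcal R^k$ is bounded into $H^2(D)$ and is continuous at $k=0$. So the limit defining $\tilde\Lambda_h(0)$ exists and satisfies (3.4). Finally, $\partial_\nu:H^2(D)\to L^2(\partial D)\hookrightarrow H^{-1/2}(\partial D)$ is compact, so $\tilde\Lambda_h(z)$ is a compact perturbation of $-\frac12I+\mathcal K^*$. ∎

## 4. The spectrum of the nonlocal model

Identities (3.3) and (3.4) lead to a Neumann problem for $\mathcal M[\rho]$. We describe its eigenvalues before turning to the plasmonic spectrum.

### 4.1. A weighted Neumann problem

Since $h^2I\le\mathcal M\le\|\mathcal M\|I$, the formula $\langle f,g\rangle_*:=\langle\mathcal M^{-1}[f],g\rangle$ defines an inner product on $L^2(D)$ equivalent to the usual one. For $\mu\in\mathbb C$ and $w\in H^1(D)$, consider
$$
-\Delta w=\mu\,\mathcal M^{-1}[w]\quad\text{in }D,\qquad\partial_\nu w=0\quad\text{on }\partial D,
\tag{4.1}
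$$
or equivalently
$$
\langle\nabla w,\nabla\phi\rangle=\mu\langle w,\phi\rangle_*\qquad\text{for all }\phi\in H^1(D).
\tag{4.2}
$$
The textbook argument for the Neumann Laplacian applies without change.

**Lemma 4.1.** *The eigenvalues of (4.1), repeated according to multiplicity, form a real sequence $0\le\mu_1\le\mu_2\le\cdots$ tending to infinity. Corresponding eigenfunctions $w_j$ can be chosen to form an orthonormal basis of $(L^2(D),\langle\cdot,\cdot\rangle_*)$.*

*Proof.* For $f\in L^2(D)$, the Riesz representation theorem gives a unique $Tf\in H^1(D)$ with
$$
\langle\nabla Tf,\nabla\phi\rangle+\langle Tf,\phi\rangle_*=\langle f,\phi\rangle_*\qquad\text{for all }\phi\in H^1(D).
$$
On $(L^2(D),\langle\cdot,\cdot\rangle_*)$, the operator $T$ is injective and self-adjoint, with $0\le T\le I$. It is compact by Rellich's theorem. Equation (4.2) says that $w=(1+\mu)Tw$, so the spectral theorem for compact self-adjoint operators gives the result. ∎

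### 4.2. Definition of the spectrum

We keep the definition of [5, Section 4.2].

**Definition 4.2.** The *nonlocal plasmonic spectrum* $\sigma_{\rm nonlocal}$ is the set of numbers $\varepsilon=z^2/(1+z^2)$, with $z\in\mathbb C\setminus\{\pm i\}$, for which $\tilde\Lambda_h(z)$ is not invertible and $\mathcal S^{z/h}:H^{-1/2}(\partial D)\to H^1(D)$ is injective.

### 4.3. Main result

The next statement contains the main theorem of [5].

**Theorem 4.3.** *For every bounded Lipschitz open set $D\subset\mathbb R^3$ and every $h>0$,*
$$
\sigma_{\rm nonlocal}\subset\left\{1-\frac1{\mu_j}:\ \mu_j>0\right\},
\tag{4.3}
$$
*and the following hold.*

1. *The spectrum is real and discrete. For each $z$ as in Definition 4.2, the kernel of $\tilde\Lambda_h(z)$ is nontrivial, and every nonzero $\psi$ in it generates a mode*
$$
\rho=\mathcal S^k[\psi]\in H^1(D),\qquad u=h^{-1}\mathcal N[\rho]\in H^1(D),\qquad v=h^{-1}\mathcal N[\rho]\in H^1_{\rm loc}(D^e).
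$$
2. *Only finitely many points of the spectrum lie outside any neighbourhood of $1$. In particular, $1$ is the only possible accumulation point, and only finitely many points are negative.*

*Proof.* Let $z$ be as in Definition 4.2. The operator $\tilde\Lambda_h(z)$ has index zero and is not invertible, so its kernel is nontrivial. Take any $\psi\neq0$ in the kernel. Then $\rho=\mathcal S^k[\psi]\in H^1(D)$ is nonzero by injectivity, and so is $w=\mathcal M[\rho]\in H^1(D)$.

By (3.3), $-\Delta w=\mu\rho=\mu\mathcal M^{-1}[w]$. By (3.4), $\partial_\nu w=0$. Thus $\mu=1+z^2\ne0$ is one of the $\mu_j$, and $\varepsilon=1-1/\mu_j$. This proves (4.3). The numbers $1-1/\mu_j$ are real, are smaller than $1$ and tend to $1$, which gives discreteness and assertion 2.

The functions $u$ and $v$ are restrictions of $h^{-1}\mathcal N[\rho]\in H^2_{\rm loc}(\mathbb R^3)$. They therefore lie in the stated spaces and have the same trace and normal derivative on $\partial D$. They also satisfy $h\Delta u=-\rho$, $\Delta v=0$, and $v\to0$ at infinity. Finally, $(\Delta+k^2)\rho=0$ and $\partial_\nu u+h\,\partial_\nu\rho=h^{-1}\partial_\nu w=0$. So $(\rho,u,v)$ is a mode. ∎

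*Remark 4.4.* In any solution of (2.1), the functions $u-v^{\rm ext}$ and $v-v^{\rm ext}$ join to form a decaying solution of $-h\Delta U=\mathbf 1_D\rho$ in $\mathbb R^3$. Hence $u$ and $v$ are necessarily the restrictions of $v^{\rm ext}+h^{-1}\mathcal N[\rho]$. In particular, the modes above coincide, up to normalisation, with those built from three layer potentials in [5].

### 4.4. Location of the eigenvalues

The reduction gives more than Theorem 4.3. Let $0=\lambda_1\le\lambda_2\le\cdots$ be the ordinary Neumann eigenvalues of $-\Delta$ in $D$.

**Proposition 4.5.**

1. *For every $j$, we have $h^2\lambda_j\le\mu_j\le h^2\lambda_j+1$.*
2. *If $D^e$ is connected, then equality holds in (4.3). In particular, $\sigma_{\rm nonlocal}$ is infinite.*

*Proof.* 1. The $\mu_j$ are the min–max values of $\|\nabla w\|^2/\langle w,w\rangle_*$ on $H^1(D)$. The lower bound follows from $\langle w,w\rangle_*\le h^{-2}\|w\|^2$.

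For the upper bound, let $w$ lie in the span of the first $j$ ordinary Neumann eigenfunctions, and put $f=-\Delta w$. Then $\|f\|^2\le\lambda_j\|\nabla w\|^2$. Also $\langle\mathcal N[f],f\rangle=\langle\nabla\mathcal N[f],\nabla w\rangle$, which with (3.2) gives $\langle\mathcal N[f],f\rangle\le\|\nabla w\|^2$. By the Cauchy–Schwarz inequality,
$$
\|\nabla w\|^4=|\langle f,w\rangle|^2\le\langle\mathcal M[f],f\rangle\,\langle w,w\rangle_*\le(h^2\lambda_j+1)\|\nabla w\|^2\langle w,w\rangle_* .
$$
The min–max principle gives the claim.

2. Let $\mu=\mu_j>0$ and $w=w_j$. Choose $z\in[0,\infty)\cup i(0,1)$ with $1+z^2=\mu$. We verify the two conditions of Definition 4.2.

Suppose that $\mathcal S^k[\psi]=0$ in $D$. In $D^e$, this potential solves the homogeneous Dirichlet problem. It is outgoing if $k>0$ and decays at infinity otherwise. Since $D^e$ is connected, such a solution vanishes [7, Chapters 8–9], and (3.1) gives $\psi=0$. Thus $\mathcal S^k$ is injective.

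Suppose now that $\tilde\Lambda_h(z)$ is onto. For any $\psi$, the function $W=\mathcal M\mathcal S^k[\psi]$ satisfies $-\Delta W=\mu\mathcal M^{-1}[W]$ by (3.3). Hence (3.4) and (4.2) give
$$
h^2\langle\tilde\Lambda_h(z)[\psi],w\rangle_{\partial D}=\langle\nabla W,\nabla w\rangle-\mu\langle W,w\rangle_*=0,
$$
so $w$ has zero trace. Put $\rho=\mathcal M^{-1}[w]$. By (4.2), the extension $\tilde w\in H^1(\mathbb R^3)$ of $w$ by zero satisfies $-\Delta\tilde w=\mu\mathbf 1_D\rho$, so $\tilde w=\mu\mathcal N[\rho]$. Then $h^2\mu\rho=\mu w-\mu\mathcal N[\rho]=z^2w$ in $D$, and therefore $(\Delta+k^2)\tilde w=0$ in $\mathbb R^3$. Taking Fourier transforms gives $\tilde w=0$, a contradiction. ∎

Negative permittivities, which correspond to surface modes, arise only from $0<\mu_j<1$. Their number is therefore at most the number of Neumann eigenvalues of $D$ in $(0,h^{-2})$.

## 5. Modal expansion of the excited field

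The densities $\rho_j=\mathcal M^{-1}[w_j]$ are complete in $L^2(D)$, and they diagonalise the driven problem.

**Theorem 5.1.** *Let $\varepsilon\ne1$, and suppose that $\mu=1/(1-\varepsilon)$ is not one of the $\mu_j$. Then (2.1) has exactly one solution. Its charge density is*
$$
\rho=h\sum_{j\ge1}\frac{c_j}{\mu-\mu_j}\,\rho_j,\qquad c_j=\langle\partial_\nu v^{\rm ext},w_j\rangle_{\partial D},
$$
*with convergence in $H^1(D)$. The potentials $u$ and $v$ are the restrictions of $v^{\rm ext}+h^{-1}\mathcal N[\rho]$.*

*Proof.* The identity $\mathcal M^{-1}=h^{-2}(I-\mathcal N\mathcal M^{-1})$ shows that $\mathcal M$ is an isomorphism of $H^1(D)$. By Remark 4.4 and (3.3), system (2.1) is equivalent to the stated formula for $u$ and $v$, together with the following equation for $w=\mathcal M[\rho]$:
$$
\langle\nabla w,\nabla\phi\rangle-\mu\langle w,\phi\rangle_*=-h\langle\partial_\nu v^{\rm ext},\phi\rangle_{\partial D}\qquad\text{for all }\phi\in H^1(D).
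\tag{5.1}
$$
By Lemma 4.1 and (4.2), the functions $w_j/\sqrt{1+\mu_j}$ form an orthonormal basis of $H^1(D)$ for the inner product $\langle\nabla\cdot,\nabla\cdot\rangle+\langle\cdot,\cdot\rangle_*$. Thus (5.1) holds exactly when $(\mu-\mu_j)\langle w,w_j\rangle_*=hc_j$ for all $j$.

The right-hand side of (5.1) is a bounded functional on $H^1(D)$, so $\sum_j|c_j|^2/(1+\mu_j)<\infty$. Since $(1+\mu_j)/|\mu-\mu_j|$ is bounded, the series $h\sum_jc_jw_j/(\mu-\mu_j)$ converges in $H^1(D)$ and is the unique solution of (5.1). Applying $\mathcal M^{-1}$ completes the proof. ∎

The hypothesis holds for every nonreal $\varepsilon$. When $D^e$ is connected, Proposition 4.5 shows that it holds for every $\varepsilon\ne1$ outside $\sigma_{\rm nonlocal}$.

## 6. Concluding remarks

The proof shows where the regularising effect of nonlocality comes from. The pressure term $h^2I$ makes $\mathcal M$ boundedly invertible, so the plasmonic eigenvalue problem inherits the compactness of the embedding $H^1(D)\hookrightarrow L^2(D)$. Corners do not affect this embedding. At $h=0$, the operator $\mathcal M=\mathcal N$ is compact, and $\langle\cdot,\cdot\rangle_*$ is no longer an equivalent inner product.

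Lemma 4.1 holds on any bounded open set for which the embedding is compact, so (4.2) provides a definition of the spectrum beyond the Lipschitz class. We have not studied the limit $h\to0$, for which the min–max characterisation of the $\mu_j$ may be useful.
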